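\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The inverse sixth power law for interatomic Coulombic decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Coulomb Hamiltonian of several atoms, ions or molecules
fixed at mutual distances of order $R$. An excited level of the separated
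fragments may be embedded in the continuous spectrum, because the excitation
energy of one fragment suffices to ionize another one. We prove that such a
level, if it is not a threshold and lies below the energy of double
ionization, gives rise to resonances, and we find them up to $o(R^{-6})$.
Their widths obey the $R^{-6}$ law of interatomic Coulombic decay, with the
coefficient predicted by the virtual photon formula, and the corresponding
states decay exponentially on the time scale $R^6$. For two hydrogen atoms in
the second shell we obtain sixty non-real resonances with widths of exact
order $R^{-6}$.
\end{abstract}

\section{Introduction}

We consider $N$ electrons in the Coulomb field of fixed nuclei. The nuclei
form $M$ rigid groups, called fragments, whose mutual distances are
proportional to a large parameter $R$. Suppose that every fragment is in a
bound state, and that one of them is excited. Although no fragment can emit an
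electron on its own, the excited fragment may relax and ionize a neighbour.
This process is called interatomic (or intermolecular) Coulombic decay. It was
predicted by Cederbaum, Zobeley and Tarantelli~\cite{CZT} and has been
observed in many systems; see the review~\cite{Jahnke}. Its basic quantitative
law says that the decay rate is asymptotically proportional to $R^{-6}$. For
two atoms the coefficient is expressed by the virtual photon formula through
the radiative rate of the first atom and the photoionization cross section of
the second one~\cite{MK,SZC,AMC}. These statements are obtained by inserting
the dipole--dipole interaction into the Fermi golden rule. To our knowledge
they have not been proved for the Schr\"odinger operator. The aim of this
paper is to prove them.

For discrete levels the large distance asymptotics is the van der
Waals--London law, studied rigorously by Morgan and Simon~\cite{MS}, Lieb and
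Thirring~\cite{LT}, and Anapolitanos and Sigal~\cite{AS}. The expansions
in~\cite{MS,AS} rely on a spectral gap that is uniform in $R$. For embedded
eigenvalues the golden rule was justified by Simon~\cite{Simon73} for small
analytic perturbations of a fixed operator, the gap being created by complex
dilation. Neither theory applies to our problem. A distant fragment is not a
small perturbation for the emitted electron, which can be reflected back and
forth between the fragments. In dimension one such reflections produce
resonances that crowd onto the real axis~\cite{FH}. Resonances of one-particle
operators with distant perturbations in waveguides are studied
in~\cite{BEG,BG}.

We replace the gap by a limiting absorption principle that is uniform in $R$.
Resonances are defined by the distortion of Hunziker~\cite{Hunziker}, but we
let the angle of the distortion tend to zero as $R^{-3/2}$. This angle is too
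small to affect the region between the fragments. At the same time it damps
the emitted electron before the errors $O(R^{-2})$ in the states of the
remaining ion become significant. Below the double ionization threshold only
one electron can escape, which allows us to pass to finitely many one-electron
equations, as in two-cluster scattering theory~\cite{Simon78}. We estimate
their solutions by the multiplier method of Perthame and Vega~\cite{PV}. A
wave coming to a fragment can only arrive from the directions of the other
fragments. These directions form a null set, and it follows that the
reflections disappear as $R\to\infty$. The uniform bound is then obtained by
the classical compactness argument of Eidus~\cite{Eidus}, and the resonances
are found by the Feshbach--Schur method, as the eigenvalues are in~\cite{AS}.

The results are stated in Section~\ref{s2}. Section~\ref{s3} introduces the
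complex scaling and the weighted norms. Section~\ref{s4} deals with
one-electron equations, and Section~\ref{s5} reduces the many-electron
equation to them. In Section~\ref{s6} we establish the uniform resolvent bound
and prove the main theorem. The widths are computed in Section~\ref{s7}.

\section{Statement and discussion of results}\label{s2}

We use atomic units. Let $M,N\geq2$. The $m$-th fragment consists of finitely
many nuclei with charges $Z_{mi}>0$ at points $y_{mi}\in\R^3$. We fix distinct
points $a_1,\dots,a_M\in\R^3$ and translate the $m$-th fragment by $Ra_m$.

It is convenient to admit $R=\infty$. Put $\cX_R=\R^3$ for $R<\infty$. Let
$\cX_\infty=\{1,\dots,M\}\times\R^3$ be the disjoint union of $M$ copies of
$\R^3$, the $m$-th copy carrying the untranslated $m$-th fragment. For
$R\leq\infty$ let
\[
H^n_R=-\tfrac12\sum_{j=1}^n\Delta_{x_j}+V_R
\]
act on antisymmetric functions of $n$ electrons with positions $x_j\in\cX_R$
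and with spin, which we do not indicate. Here $V_R$ is the Coulomb energy of
all pairs of particles lying in the same copy of $\R^3$; pairs of nuclei of
the same fragment are omitted. The operator is selfadjoint on the Sobolev
space $H^2$. We write $H_R=H_R^N$.

The numbers $n_m$ of electrons in the copies of $\R^3$ divide $\cX_\infty^n$
into \emph{sectors}. In each sector $H^n_\infty$ is the tensor sum of the
Hamiltonians $h_m$ of the isolated fragments with $n_m$ electrons. The charge
and the dipole moment of the $m$-th fragment are the functions
\[
q_m=\sum_iZ_{mi}-n_m,\qquad
d_m=\sum_iZ_{mi}y_{mi}-\sum_{j:\,x_j=(m,y_j)}y_j
\]
on $\cX^n_\infty$. With $a_{mm'}=a_m-a_{m'}$ we set
\[
U_1=\sum_{m<m'}\frac{q_mq_{m'}}{|a_{mm'}|},\qquad
D=\sum_{m<m'}\Bigl(\frac{d_m\cdot d_{m'}}{|a_{mm'}|^3}
-3\frac{(a_{mm'}\cdot d_m)(a_{mm'}\cdot d_{m'})}{|a_{mm'}|^5}\Bigr).
\]
The function $U_1$ is constant in each sector and commutes with $H_\infty$.

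Let $E$ be an eigenvalue of $H_\infty$, and let $\cE$ be its eigenspace. Let
$c$ be an eigenvalue of $U_1$ on $\cE$, with eigenspace $\cE_c\subset\cE$.
Denote by $P$ and $P_c$ the orthogonal projections onto $\cE$ and $\cE_c$, and
put $P^\perp=1-P$. We make two assumptions:
\begin{enumerate}
\item[\it i.] $E$ is not in the spectrum of $H_\infty^{N-1}$;
\item[\it ii.] $\cE_c$ is spanned by products
$\varphi_1\otimes\dots\otimes\varphi_M$ of eigenfunctions corresponding to
discrete eigenvalues of the operators $h_m$.
\end{enumerate}
By the HVZ theorem~\cite{CFKS}, the assumption~{\it i} means that $E$ is below
the double ionization threshold $\inf\sigma(H_\infty^{N-2})$ and is not an
energy level of the singly ionized system. The assumption~{\it ii} says that
no fragment has enough energy to autoionize. The eigenvalue $E$ is embedded in
the continuous spectrum if $E>\inf\sigma(H^{N-1}_\infty)$. We assume neither
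neutrality of the fragments nor simplicity of the eigenvalues.

Let $a_0=\min_{m\neq m'}|a_{mm'}|$. Fix a smooth, radial, nonincreasing
function $\eta$ on $\R^3$, equal to $1$ near the origin and supported in
$|y|<a_0/4$. For a function $\varphi$ on $\cX_\infty^n$ we define
$J_R\varphi$ on $\R^{3n}$ by
\[
(J_R\varphi)(Ra_{m_1}+y_1,\dots,Ra_{m_n}+y_n)
=\varphi\bigl((m_1,y_1),\dots,(m_n,y_n)\bigr)\prod_j\eta(y_j/R)
\]
if all $|y_j|<a_0R/4$, and by zero elsewhere.

Resonances of $H_R$ are the discrete eigenvalues of the complex scaled
operator, counted with algebraic multiplicity; see Section~\ref{s3}. Real
eigenvalues are included. The \emph{width} of a resonance $z$ is $-2\Im z$. We
look for resonances in the rectangle
\[
\cB_R=\bigl\{z\in\mathbb C:\ |\Re z-E-c/R|\leq R^{-3/2},\
|\Im z|\leq R^{-2}\bigr\}.
\]

\begin{theorem}\label{T}
Under the assumptions {\it i, ii} the following holds as $R\to\infty$.
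\begin{itemize}
\item[1.] The space $\cE$ is finite-dimensional, and its elements decay faster
than any power. The limit
\[
K=\lim_{\varepsilon\downarrow0}
P_cDP^\perp(H_\infty-E-i\varepsilon)^{-1}DP_c
\]
exists as an operator in $\cE_c$, and $\Gamma=-i(K-K^*)\geq0$.

\item[2.] There is an isometry $\Psi_R=J_R+O(R^{-2})$ from $\cE_c$ into the
domain of $H_R$ with the following properties. The Hermitian matrix
$A_R=\Psi_R^*H_R\Psi_R$ equals $E+c/R+O(R^{-2})$. The rectangle $\cB_R$
contains exactly $\nu=\dim\cE_c$ resonances $z_1,\dots,z_\nu$ of $H_R$, and
they differ by $o(R^{-6})$ from the eigenvalues of
\[
\mathsf H_R=A_R-R^{-6}K .
\]
If all $q_m$ vanish on $\cE_c$, then $\Psi_R=J_R+O(R^{-\infty})$ and
$A_R=E+R^{-3}P_cDP_c+O(R^{-4})$.

\item[3.] Let $\varphi_j$ be a unit eigenvector of $\mathsf H_R$ for the
eigenvalue associated with $z_j$. Then
\[
-2\Im z_j=\frac{\langle\varphi_j,\Gamma\varphi_j\rangle+o(1)}{R^6},\qquad
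-2\sum_{j=1}^\nu\Im z_j=\frac{\tr\Gamma+o(1)}{R^6}.
\]

\item[4.] For every $T>0$
\[
\sup_{0\leq t\leq TR^6}
\bigl\|\Psi_R^*e^{-itH_R}\Psi_R-e^{-it\mathsf H_R}\bigr\|\to0 .
\]
\end{itemize}
\end{theorem}

The isometry $\Psi_R$ is given explicitly by~\eqref{Psi}. If $E$ is a discrete
eigenvalue, then $\Gamma=0$ and $K$ is the usual matrix of van der Waals
coefficients. For an embedded eigenvalue this matrix is no longer Hermitian in
general, and formally $\Gamma=2\pi P_cDP^\perp\delta(H_\infty-E)DP_c$. It
involves only the isolated fragments. Thus, to the leading order, the emitted
electron is not affected by the other fragments, and waves emitted by
different fragments do not interfere.

For two atoms the mean width can be expressed through measurable quantities.
Let $c_0$ denote the speed of light.

\begin{corollary}\label{C1}
Let {\it i, ii} hold with $M=2$ and $|a_1-a_2|=1$, each fragment having one
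nucleus at its origin. Suppose that $\cE_c=\ker(h_1-e_1)\otimes\ker(h_2-e_2)$,
where $e_2$ is the ground state energy of $h_2$. Then
\[
-\frac2\nu\sum_{j=1}^\nu\Im z_j
=\frac{3c_0^4}{4\pi R^6}\sum_\omega
\frac{\gamma_1(\omega)\,\sigma_2(\omega)}{\omega^4}+o(R^{-6}).
\]
The sum is over the finitely many frequencies $\omega>0$ of dipole transitions
from $e_1$ to lower levels of $h_1$. Here $\gamma_1$ is the radiative rate of
the transition and $\sigma_2$ is the photoionization cross section of the
second atom, both defined in~\eqref{gs}.
\end{corollary}

This is the virtual photon formula~\cite{MK,AMC}. It covers the original
situation of the decay, an excited ion next to a neutral atom. In the next
example both atoms are excited, cf.~\cite{KGKC}, and all assumptions can be
verified.

\begin{corollary}\label{C2}
Let $H_R$ be the Hamiltonian of two electrons and two protons at distance $R$.
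Let $E=-1/4$ and $c=0$. For large $R$ the rectangle $\cB_R$ contains exactly
$64$ resonances. Sixty of them have widths between $C^{-1}R^{-6}$ and
$CR^{-6}$ with some $C>0$. The widths of the other four are $o(R^{-6})$.
\end{corollary}

Our results concern fixed nuclei and instantaneous Coulomb forces. We do not
treat levels above the double ionization threshold, and the proof gives no
rate in the remainders $o(R^{-6})$.

\section{Complex scaling and weighted norms}\label{s3}

Let $\xi(x)=g(|x|/R)\,x$, where $g$ is smooth and nondecreasing, $g(t)=0$ for
$t\leq\max|a_m|+a_0$, and $g(t)=1$ for large $t$. The Lipschitz constant of
$\xi$ does not depend on $R$. For small real $\zeta$ the change of variables
$x_j\mapsto x_j+\zeta\xi(x_j)$ defines a unitary operator. We use the
following facts from~\cite{Hunziker}. The conjugates of $H^n_R$ by these
unitary operators extend to an analytic family with domain $H^2$ for small
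complex $\zeta$. Let $H_R^{n,\theta}$ be its value at $\zeta=i\theta$, and put
$H_R^\theta=H_R^{N,\theta}$. For $\theta>0$ the discrete eigenvalues of
$H_R^\theta$ are the poles of the continuation, from the upper half-plane, of
the matrix elements of $(H_R-z)^{-1}$ between analytic vectors. They do not
depend on $\xi$ and $\theta$ as long as they are not covered by the essential
spectrum, and they are called resonances. If $u,u'$ are supported where all
$\xi(x_j)$ vanish, then
\begin{equation}\label{ABC}
\langle u',(H_R-z)^{-1}u\rangle=\langle u',(H^\theta_R-z)^{-1}u\rangle,
\qquad\Im z>0 .
\end{equation}

The next three properties are immediate from the definition. The constants in
them are independent of $R$ and of small $\theta>0$.
\begin{enumerate}
\item[(S1)] The scaling replaces each Laplacian by
$(1+i\theta)^{-2}\Delta+\theta Y$, where $Y$ is a second order operator with
bounded coefficients supported in $|x|\leq CR$.
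\item[(S2)] It changes each Coulomb term $|x-x'|^{-1}$ by at most
$C\theta|x-x'|^{-1}$.
\item[(S3)] The adjoint of $H_R^{n,\theta}$ is its complex conjugate
$H_R^{n,-\theta}$, and $H_R^{n,\pm\theta}J_R=H^n_RJ_R$.
\end{enumerate}

Our weights are truncated at a height $\ell\in[1,\infty]$. Set
\[
\rho(x)=\min\bigl\{\ell,\,1+\min_m|x-Ra_m|\bigr\}\ \text{ on }\R^3,\qquad
\rho(m,y)=\min\{\ell,\,1+|y|\}\ \text{ on }\cX_\infty,
\]
and $\varrho=(\sum_j\rho(x_j)^2)^{1/2}$ on $\cX_R^n$. Then $\varrho\geq1$ and
$|\nabla\varrho|\leq1$. We write
\[
\|u\|_t=\|\varrho^tu\|,\qquad
\|u\|_{2,t}=\sum_{|\beta|\leq2}\|\varrho^t\partial^\beta u\|.
\]
For $R=\ell=\infty$ we denote by $L^2_t$ the space with the norm
$\|\cdot\|_t$, and by $\cS$ the space of functions for which all norms
$\|\cdot\|_{2,t}$ are finite. Eigenfunctions corresponding to discrete
eigenvalues belong to $\cS$, and the reduced resolvent at a discrete
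eigenvalue preserves $\cS$, by the Combes--Thomas argument~\cite{CT}.

Throughout the paper $s=3/5$. For finite $R$ we always take
\begin{equation}\label{par}
\theta=R^{-3/2},\quad \ell=1/\theta,\qquad\text{so that}\qquad
\theta R^{2s}+R^{-2}\ell^{2s}\to0\ \text{ as }R\to\infty.
\end{equation}
Constants do not depend on $R$ and $\ell$. The local elliptic estimate and the
Hardy inequality, summed over unit cubes, give
\begin{equation}\label{ell}
\|u\|_{2,t}\leq C_t(\|Hu\|_t+\|u\|_t),\qquad
H=H_R,\ H_R^\theta,\text{ or }H_\infty .
\end{equation}

\begin{lemma}\label{mult}
There are real functions $U_2,U_3$ on $\cX_\infty^n$ such that for
$\varphi\in\cS$
\[
H_R^nJ_R\varphi=J_R\bigl(H^n_\infty+R^{-1}U_1+R^{-2}U_2+R^{-3}(U_3+D)\bigr)
\varphi+O(R^{-4})
\]
in every norm $\|\cdot\|_t$. In each sector $U_2$ and $U_3$ are sums of
symmetric polynomials, each involving the electrons of one fragment only. They
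vanish if all $q_m=0$.
\end{lemma}

\begin{proof}
The terms with derivatives of the cutoff are $O(R^{-\infty})$. On the support
of the cutoff, a particle of the $m$-th fragment at $y$ and a particle of the
$m'$-th fragment at $y'$ interact through $|Ra_{mm'}+y-y'|^{-1}$. We expand
this function to the second order in $y-y'$, with remainder
$O(R^{-4}|y-y'|^3)$, and sum over the particles. The terms bilinear in $y,y'$
give $R^{-3}D$. Any other nonconstant term depends on only one of $y,y'$, and
after the summation it is multiplied by the total charge of the other
fragment.
\end{proof}

\section{One-electron estimates}\label{s4}

Let $w(x)=(b^2+|x|^2)^{-1/2}$ and $W(x)=\sum_m\zeta_mw(x-X_m)$ with fixed real
$\zeta_m$. Either $X_m=Ra_m$, or there is only one centre $X_1=0$; the weight
$\rho$ is defined accordingly. Fix a compact interval $I\subset(0,\infty)$ and
consider the equation
\begin{equation}\label{one}
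(-\Delta+W-\kappa^2)v=r,\quad v\in H^2(\R^3),\qquad
\Re\kappa^2\in I,\quad \ell\Im\kappa^2\in I,\quad\Re\kappa>0 .
\end{equation}
Put
\[
\|v\|_*^2=\sup_{X\in\R^3,\ T\geq1}\ \frac1T\int_{|x-X|<T}
(|v|^2+|\nabla v|^2)\,dx .
\]
For $k>0$ we call a function $v$ \emph{$k$-outgoing} if $\|v\|_*<\infty$ and
\[
\frac1T\int_{|x|<T}|\partial_{|x|}v-ikv|^2\,dx\to0\quad\text{as }T\to\infty .
\]

\begin{proposition}\label{P1}
Let $b$ be fixed and sufficiently large.
\begin{itemize}
\item[1.] Solutions of~\eqref{one} satisfy $\|v\|_{-s}+\|v\|_*\leq C\|r\|_s$.
\item[2.] Consider a sequence of equations~\eqref{one} with $\ell\to\infty$,
$\kappa\to k$ and $\|r\|_s$ bounded. If there are several centres, let also
$R\to\infty$. Then every weak limit of $v(\cdot+X_m)$ in $L^2_{\rm loc}$ is
$k$-outgoing.
\end{itemize}
\end{proposition}

We shall use two identities. Let $f=(-\Delta+W-\lambda)v$ with real $\lambda$.
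For smooth real functions $F$ and $\mu$, integration by parts gives
\begin{gather}
2\int F''(\nabla v,\nabla\bar v)
=\int\bigl(\tfrac12\Delta^2F+\nabla F\cdot\nabla W\bigr)|v|^2
+\Re\int f\,(2\nabla F\cdot\nabla\bar v+\bar v\Delta F),\label{id1}\\
\int\mu(\lambda-W)|v|^2
=\int\mu|\nabla v|^2-\tfrac12\int|v|^2\Delta\mu-\Re\int\mu f\bar v .\label{id2}
\end{gather}
They hold for $v\in H^2$ if $\nabla F$, $\mu$ and their derivatives are
bounded.

\begin{proof}[Proof of Proposition~\ref{P1}]
{\it 1.} We follow the method of~\cite{PV}. Let
$\mathcal N^2=\|v\|_*^2+\ell^{-1}\|v\|_{H^1}^2$. We have
$\rho^{-2s}\leq\ell^{-1}+\sum_m(1+|x-X_m|)^{-2s}$ and $2s>1$. Hence a dyadic
decomposition gives $\|v\|_{-s}+\|\nabla v\|_{-s}\leq C\mathcal N$. Take $b$
so large that $|W|\leq\frac12\min I$. Multiplying~\eqref{one} by $\bar v$ and
taking the imaginary and the real parts, we get
\begin{equation}\label{abs}
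\ell^{-1}\|v\|^2_{H^1}\leq C\int|r||v|\leq C\|r\|_s\,\mathcal N .
\end{equation}
Now let $F=(T^2+|x-X|^2)^{1/2}$ and $\mu=T^2F^{-3}$. Then
\[
F''\geq\mu,\quad\Delta^2F=-15T^4F^{-7}\leq0,\quad|\nabla F|\leq1,\quad
|\Delta F|\leq3/T,\quad|\Delta\mu|\leq9\mu/T^2,
\]
and $\mu\geq1/(3T)$ in the ball $|x-X|<T$. Moreover,
$|\nabla W|\leq Cb^{2s-2}\rho^{-2s}$. We use~\eqref{id1} and~\eqref{id2} with
$\lambda=\Re\kappa^2$ and $f=r+i(\Im\kappa^2)v$. In view of~\eqref{abs}, for
$T\geq T_0(I)$ they yield
\[
\int\mu(|\nabla v|^2+|v|^2)\leq Cb^{2s-2}\mathcal N^2+C\|r\|_s\,\mathcal N,
\]
where $C$ is independent of $b$. Taking the supremum over $X,T$ and
adding~\eqref{abs}, we get the same bound for $\mathcal N^2$. For large $b$
this proves the assertion~{\it 1}.

{\it 2.} We may assume that $X_m=0$. By elliptic regularity the convergence to
the limit $v_\infty$ is weak in $H^2_{\rm loc}$. We have
$\|v_\infty\|_*<\infty$ and
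\begin{equation}\label{lim}
(-\Delta+\zeta_mw-k^2)v_\infty=r_\infty\in L^2_s .
\end{equation}
Write $x=t\omega$ with $\omega\in\mathbb S^2$, and put $h=tv$. Then
$\mathsf Lh=tr$, where
$\mathsf L=-\partial_t^2-t^{-2}\Delta_\omega+W-\kappa^2$.

Let $a\in C^\infty(\mathbb S^2)$ vanish near the directions of the other
centres; these directions do not depend on $R$. Put
\[
\psi=a(\omega)e^{iS},\qquad
S=\kappa t-\frac1{2\kappa}\int_0^tW(t'\omega)\,dt' .
\]
For $\omega\in\operatorname{supp}a$ we have, uniformly in $R$,
$|\partial_\omega^\beta W|\leq C(1+t)^{-1}$ and
$|\partial_tW|\leq C(1+t)^{-2}$, and $\rho$ is comparable to
$\min\{1+t,\ell\}$. Also $\Im S\geq\frac12t\Im\kappa\geq\delta t/\ell$ with
some $\delta>0$. Therefore
\[
\mathsf L\psi=\Bigl(\frac{W^2}{4\kappa^2}+\frac{i\partial_tW}{2\kappa}\Bigr)\psi
-t^{-2}\Delta_\omega\psi
=O\bigl(t^{-2}\log^2(2+t)\,e^{-\delta t/\ell}\bigr)
=O\bigl(\rho^{-2s}e^{-\delta t/\ell}\bigr)
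\]
for $t\geq1$. The Wronskian
$\mathcal W(t)=\int(\psi\,\partial_th-h\,\partial_t\psi)\,d\omega$ is
integrable on $(1,\infty)$, and
$\mathcal W'=\int(h\,\mathsf L\psi-\psi\,\mathsf Lh)\,d\omega$. By the Schwarz
inequality and the assertion~{\it 1},
\[
|\mathcal W(T)|\leq C(\|r\|_s+\|v\|_{-s})
\Bigl(\int_T^\infty\frac{e^{-2\delta t/\ell}\,dt}{\min\{t,\ell\}^{2s}}\Bigr)^{1/2}
\leq C_a\bigl(T^{1/2-s}+\ell^{1/2-s}\bigr).
\]
We pass to the limit with $T$ fixed. The phase $S$ tends to a real function of
$t$ alone, whose derivative tends to $k$ as $t\to\infty$. Consequently
$h_\infty=tv_\infty$ satisfies
\begin{equation}\label{weak}
\limsup_{T\to\infty}\frac1T\int_1^T
\Bigl|\int(\partial_th_\infty-ikh_\infty)\,a\,d\omega\Bigr|^2dt=0 .
\end{equation}
For any $a\in L^2(\mathbb S^2)$ the left side is the square of a seminorm of
$a$ and does not exceed $C\|v_\infty\|_*^2\|a\|_{L^2}^2$. The functions $a$
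used above are dense in $L^2(\mathbb S^2)$. Hence~\eqref{weak} holds for all
$a\in L^2(\mathbb S^2)$.

It remains to pass from~\eqref{weak} to the strong radiation condition. A
solution of~\eqref{lim} satisfying~\eqref{weak} for all $a$ is unique. Indeed,
if $r_\infty=0$, each spherical harmonic component of $h_\infty$ is a multiple
of the real regular solution of an equation $y''+(k^2-V)y=0$, where $V\to0$
and $V'$ is integrable at infinity. The quantity $y'^2+(k^2-V)y^2$ has a
positive limit, and so has $|y'-iky|^2$. Thus the component vanishes.

On the other hand, what we have proved for one centre shows that for every
right side in $L^2_s$ such a solution exists and obeys
$\|v_\infty\|_*\leq C\|r_\infty\|_s$. Let $\Pi_l$ be the projection onto the
spherical harmonics of degree at most $l$. By uniqueness,
\[
\|(1-\Pi_l)v_\infty\|_*\leq C\|(1-\Pi_l)r_\infty\|_s\to0
\quad\text{as }l\to\infty .
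\]
By~\eqref{weak} the functions $\Pi_lv_\infty$ are $k$-outgoing. Hence so is
$v_\infty$.
\end{proof}

We also need a weak form of a classical result on solutions that carry no
flux, cf.~\cite[Section~30.2]{Hormander}.

\begin{lemma}\label{decay}
Let $k>0$, $t>-3/4$ and $(-\Delta+\zeta w-k^2)v=r\in L^2_{t+3/2}(\R^3)$. If
$T^{-1}\int_{|x|<T}(|v|^2+|\nabla v|^2)\to0$ as $T\to\infty$, then
$v\in L^2_t$.
\end{lemma}

\begin{proof}
Let $p=2t+3/2$ and $G(\tau)=\tau^p(1+\sqrt{\tau/\Lambda}\,)^{-2p}$, where
$\Lambda\geq1$. The function $G$ is bounded, and
$G'\geq\frac p2\tau^{-3/2}G$ for $\tau\geq1$. With
$\langle x\rangle=(1+|x|^2)^{1/2}$ take $F$ such that
$\nabla F=G(\langle x\rangle)\nabla\langle x\rangle$, and
$\mu=G(\langle x\rangle)\langle x\rangle^{-3/2}$. Uniformly in $\Lambda$ we
have $F''\geq C^{-1}\mu$, $|\nabla F|+|\Delta F|\leq CG$, and, for
$W=\zeta w$,
\[
|\Delta^2F|+|\nabla F\cdot\nabla W|+|\Delta\mu|+\mu|W|
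\leq C\mu\langle x\rangle^{-1/2}.
\]
Apply~\eqref{id1} and~\eqref{id2} to $\eta(x/T)v$ and let $T\to\infty$. The
terms with derivatives of the cutoff tend to zero by the hypothesis. Using the
Schwarz inequality, we obtain
\[
\int\mu(|\nabla v|^2+|v|^2)
\leq C\int\mu\langle x\rangle^{-1/2}|v|^2+C\|r\|^2_{t+3/2},
\]
all integrals being finite. Outside a fixed ball the first term on the right
is absorbed by the left side. It remains to let $\Lambda\to\infty$.
\end{proof}

\section{Reduction to the open channels}\label{s5}

By the assumption~{\it i} the spectrum of $H_\infty^{N-1}$ below $E$ consists
of finitely many discrete eigenvalues $\tau_\alpha$, which we repeat according
to multiplicity. Choose orthonormal eigenfunctions $\phi_\alpha\in\cS$, each
supported in one sector. Let $q_m^\alpha$ and $c_\alpha$ be the values of
$q_m$ and $U_1$ in this sector, and let $k_\alpha=\sqrt{2(E-\tau_\alpha)}$.
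Put $J_\infty=1$. To an antisymmetric function $u$ on $\cX_R^N$ we assign its
\emph{channel components}
\[
u_\alpha(x)=\langle J_R\phi_\alpha,u(x,\cdot)\rangle,\qquad x\in\cX_R .
\]
A function $u\in L^2_{-s}$ on $\cX_\infty^N$ is called \emph{outgoing} if
every $u_\alpha$ is $k_\alpha$-outgoing in every copy of $\R^3$.

We treat two families of operators at once:
\begin{enumerate}
\item[(a)] $L=H_R^\theta-z$, where $R<\infty$, $z\in\cB_R$, and~\eqref{par}
holds;
\item[(b)] $L=H_\infty-E-i/\ell$, where $R=\infty$ and $\ell<\infty$.
\end{enumerate}
The result of this section is the following.

\begin{proposition}\label{P2}
\begin{itemize}
\item[1.] In both cases, for large $\ell$ and all antisymmetric $u\in H^2$,
\[
\|u\|_{2,-s}\leq C(\|Lu\|_s+\|u\|_{-1}).
\]
\item[2.] Let $\ell\to\infty$ along a sequence, and let $\|u\|_{-s}+\|Lu\|_s$
be bounded. Then, along a subsequence, $J_R^*u$ converges weakly in
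$L^2_{-s}$ to an outgoing function $u_\infty$, and
$\|u\|_{-1}\to\|u_\infty\|_{-1}$.
\item[3.] Every outgoing solution of $(H_\infty-E)u=0$ belongs to $\cS$.
Moreover, $\cE\subset\cS$ and $\dim\cE<\infty$.
\end{itemize}
\end{proposition}

Let $\varrho'$ be the weight of the variables $x_2,\dots,x_N$. Then
$\rho(x_1)\leq\varrho\leq2\rho(x_1)\varrho'$. Hence for any family $\psi_x$ of
functions of $N-1$ electrons
\begin{equation}\label{part}
\bigl\|x\mapsto\langle\psi_x,u(x,\cdot)\rangle\bigr\|_t
\leq C_t\sup_x\|\psi_x\|_{|t|}\,\|u\|_t .
\end{equation}
In particular $\|u_\alpha\|_t\leq C_t\|u\|_t$. We first show that, conversely,
the channel components control $u$.

\begin{lemma}\label{closed}
Let $R\leq\infty$ be large, $\ell\leq\infty$ and $t\in\R$. For antisymmetric
$u\in H^2_{\rm loc}$,
\[
\|u\|_t\leq C_t\Bigl(\|(H_R-E)u\|_t+\sum_\alpha\|u_\alpha\|_t
+\|u\|_{t-1/2}\Bigr),
\]
provided that the right side is finite.
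\end{lemma}

\begin{proof}
{\it Step one.} We claim that for some $\delta>0$
\begin{equation}\label{ion}
H_R^{N-1}\geq E+\delta-C\sum_\alpha
|J_R\phi_\alpha\rangle\langle J_R\phi_\alpha| .
\end{equation}
For $R=\infty$ this holds, even with $2\delta$, by the assumption~{\it i}. For
finite $R$ take smooth functions $\chi_m\geq0$ on $\R^3$ with bounded
gradients, such that $\sum\chi_m^2=1$ and $\chi_m(x)=1$ for
$|x-a_m|\leq a_0/3$. The formula
\[
(\mathcal T\psi)\bigl((m_j,y_j)_j\bigr)
=\psi\bigl((Ra_{m_j}+y_j)_j\bigr)\prod_j\chi_{m_j}(a_{m_j}+y_j/R)
\]
defines an isometry that preserves antisymmetry. We apply the IMS localization
formula~\cite{CFKS}. The repulsion between different fragments is nonnegative,
and on the supports of the cutoffs the attraction between them is $O(1/R)$.
Thus $H_R^{N-1}\geq\mathcal T^*H_\infty^{N-1}\mathcal T-C/R$. Since
$\mathcal T^*\phi_\alpha-J_R\phi_\alpha\to0$, we obtain~\eqref{ion}.

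{\it Step two.} Put $\vartheta_j=\rho(x_j)/\varrho$. Then
$\sum\vartheta_j^2=1$ and $|\nabla\vartheta_j|\leq C/\varrho$. The function
$\vartheta_1$ is symmetric in $x_2,\dots,x_N$. The kinetic energy of the first
electron plus its attraction to the nuclei is bounded below by $-C/\rho(x_1)$.
Its repulsion from the other electrons is nonnegative, and
$\vartheta_1^2/\rho(x_1)\leq1/\varrho$. Therefore the IMS formula
and~\eqref{ion} give, for antisymmetric $\tilde u\in H^1$,
\begin{equation}\label{ims}
\delta\|\tilde u\|^2\leq\langle\tilde u,(H_R-E)\tilde u\rangle
+C\sum_\alpha\|(\vartheta_1\tilde u)_\alpha\|^2+C\|\tilde u\|_{-1/2}^2 .
\end{equation}

Let $\tilde u=G(\varrho)u$, where $G(\tau)$ is $\tau^t$ smoothly cut off at
$\tau\sim\Lambda$. Thus $|G|\leq\tau^t$ and $|G'|\leq C\tau^{t-1}$ uniformly
in $\Lambda$. We have $\tilde u\in H^1$: for $\ell=\infty$ its support is
compact, and for $\ell<\infty$ the hypothesis implies $u\in H^2$. Integration
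by parts gives
\[
\langle\tilde u,(H_R-E)\tilde u\rangle
\leq\|\tilde u\|\,\|(H_R-E)u\|_t+C\|u\|_{t-1}^2 .
\]
Since $0\leq\varrho-\rho(x_1)\leq\varrho'$, the mean value theorem applied to
$G(\tau)/\tau$ yields
\[
|\vartheta_1G(\varrho)-G(\rho(x_1))|\leq C\varrho^{t-1}(\varrho')^{|t|+2}.
\]
As $\phi_\alpha\in\cS$, it follows that
$\|(\vartheta_1\tilde u)_\alpha\|\leq\|u_\alpha\|_t+C\|u\|_{t-1}$. We insert
these bounds into~\eqref{ims} and let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
{\it 1.} Write $H_R=-\frac12\Delta_x+H_R^{N-1}+\mathcal I(x,\cdot)$, where
$x=x_1$ and $\mathcal I$ is the interaction of the first electron with all
other particles. Put
\[
W_\alpha(x)=-\sum_mq_m^\alpha w(x-Ra_m)\ \text{ on }\R^3,\qquad
W_\alpha(m,y)=-q_m^\alpha w(y)\ \text{ on }\cX_\infty .
\]
We fix $b$ so that Proposition~\ref{P1} applies to the potentials
$2W_\alpha$, with an interval $I$ containing $2$ and all $k_\alpha^2$,
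$2k_\alpha^2$ in its interior. For $x'=Ra_m+y$ we have
\[
\bigl||x-x'|^{-1}-w(x-Ra_m)\bigr|
\leq C\rho(x)^{-2}(1+|y|)^2\bigl(1+|x-x'|^{-1}\bigr),
\]
as is seen by considering separately $|x-Ra_m|\geq\max\{1,2|y|\}$ and the
opposite case. The same holds in each copy of $\R^3$ for $R=\infty$. By the
Hardy inequality, for every $t$
\begin{equation}\label{tail}
\bigl\|(\mathcal I(x,\cdot)-W_\alpha(x))J_R\phi_\alpha\bigr\|_t
\leq C_t\bigl(\rho(x)^{-2}+\mathsf n(x)\bigr).
\end{equation}
Here $\mathsf n(x)$ is the sum of $|x-X|^{-1}$ over the nuclei $X$ with
$|x-X|<1$. By (S2) and the inequality $\theta\leq1/\rho$, the
estimate~\eqref{tail} remains valid for the scaled interaction.

We take the inner product of $(Lu)(x,\cdot)$ with $J_R\phi_\alpha$, and
multiply it by $2(1+i\theta)^2$ in the case~(a) and by $2$ in the case~(b).
The result can be written as
\begin{equation}\label{chan}
(-\Delta+2W_\alpha-\kappa_\alpha^2)u_\alpha=r_\alpha ,
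\end{equation}
where $\kappa_\alpha^2=2(\Re z-\tau_\alpha-c_\alpha/R)(1+2i\theta)$ in the
case~(a), and $\kappa_\alpha^2=k_\alpha^2+2i/\ell$ in the case~(b). Apart from
a multiple of $(Lu)_\alpha$, the right side consists of the following terms.
\begin{itemize}
\item The term coming from the difference between the interaction and
$W_\alpha$, and in the case~(a) the term $O(\theta)W_\alpha u_\alpha$.
By~\eqref{part}, \eqref{tail} and the Hardy inequality, their norms
$\|\cdot\|_s$ are at most $C\|u\|_{2,s-2}$.
\item In the case~(a), the term $O(\theta)Yu_\alpha$ from (S1). On its support
$\rho\leq CR$, and so its norm is at most $C\theta R^{2s}\|u\|_{2,-s}$.
\item In the case~(a), the term $O(\theta^2+|\Im z|)u_\alpha$ and the term
coming from
$(H_R^{N-1}-\tau_\alpha-c_\alpha/R)J_R\phi_\alpha=O(R^{-2})$; see (S3) and
Lemma~\ref{mult}. Since $\rho\leq\ell$, their norms are at most
$CR^{-2}\ell^{2s}\|u\|_{-s}$.
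\end{itemize}
Note that $s-2<-1$. By~\eqref{par} and~\eqref{ell} we conclude that
\begin{equation}\label{rem}
\|r_\alpha\|_s\leq C(\|Lu\|_s+\|u\|_{-1})+o(1)\|u\|_{2,-s}
\quad\text{as }\ell\to\infty .
\end{equation}
By Proposition~\ref{P1} the same bound holds for $\|u_\alpha\|_{-s}$.
Furthermore, $\|(H_R-E)u\|_{-s}\leq\|Lu\|_s+o(1)\|u\|_{2,-s}$. Now
Lemma~\ref{closed} with $t=-s$ and~\eqref{ell} prove the assertion~{\it 1}.

{\it 2.} The functions $J_R^*u$ are bounded in $L^2_{-s}$ and in
$H^2_{\rm loc}$. A subsequence converges weakly in $L^2_{-s}$ and strongly in
$L^2_{\rm loc}$. For fixed $T$ and large $\ell$ the translations by $Ra_m$
identify the set $\{\varrho\leq T\}$ with a fixed compact subset of
$\cX_\infty^N$. The contribution of its complement to $\|u\|_{-1}$ is at most
$T^{s-1}\|u\|_{-s}$. Hence $\|u\|_{-1}\to\|u_\infty\|_{-1}$.

On compact sets the translates of $u_\alpha$ coincide with
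$(J_R^*u)_\alpha$ for large $\ell$. By~\eqref{part} they converge weakly to
$(u_\infty)_\alpha$. The limit is $k_\alpha$-outgoing by~\eqref{chan},
\eqref{rem} and Proposition~\ref{P1}.

{\it 3.} Now $R=\ell=\infty$. The equation~\eqref{chan} holds with
$\kappa_\alpha=k_\alpha$. By~\eqref{tail} and~\eqref{ell},
\begin{equation}\label{gain}
\|r_\alpha\|_{t+2}\leq C_t\|u\|_t .
\end{equation}
Consider the antisymmetric function
\[
\tilde u=u-\sum_\alpha\sum_{j=1}^N(-1)^{j-1}u_\alpha(x_j)\,
\phi_\alpha(x_1,\dots,\widehat{x_j},\dots,x_N)\in L^2_{-s}.
\]
We have
$(H_\infty-E)(u_\alpha\otimes\phi_\alpha)=\frac12r_\alpha\otimes\phi_\alpha
+(\mathcal I-W_\alpha)u_\alpha\otimes\phi_\alpha$. Thus
$(H_\infty-E)\tilde u\in L^2_{2-s}$. In the channel components of $\tilde u$
only the terms with $j\geq2$ survive, and they decay faster than any power of
$\rho(x_1)$. Applying Lemma~\ref{closed} twice, we find that
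$\tilde u\in L^2_{1-s}$. Hence $\tilde u\in H^2$.

Let $\eta_T(m,y)=\eta(y/T)$ and $\Theta=\prod_j\eta_T(x_j)$. Then
\[
0=\Im\langle\Theta u,(H_\infty-E)u\rangle
=\frac N2\Im\int\bar u\,\nabla_{x_1}\Theta\cdot\nabla_{x_1}u .
\]
On the support of $\nabla_{x_1}\Theta$ the $H^1$ norm of
$\sum u_\alpha\otimes\phi_\alpha$ is $O(\sqrt T)$, while that of
$u-\sum u_\alpha\otimes\phi_\alpha$ is $O(1)$. Also
$\nabla_{x_1}\Theta=O(1/T)$. Since the $\phi_\alpha$ are orthonormal, we get
\[
\sum_\alpha\Im\int\bar u_\alpha\nabla\eta_T\cdot\nabla u_\alpha\to0
\quad\text{as }T\to\infty .
\]
The function $u$ is outgoing, and so
$\sum k_\alpha\int|\nabla\eta_T||u_\alpha|^2\to0$. This gives
$T^{-1}\int_{|y|<T}|u_\alpha|^2\to0$. By~\eqref{chan} the same is true for
$\nabla u_\alpha$.

Suppose that $u\in L^2_t$ with $t\geq-s$. Then $u_\alpha\in L^2_{t+1/2}$
by~\eqref{gain} and Lemma~\ref{decay}, and $u\in L^2_{t+1/2}$ by
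Lemma~\ref{closed}. By induction and~\eqref{ell}, $u\in\cS$.

Every $u\in\cE$ is outgoing, because $u_\alpha\in H^1$. Hence
$\cE\subset\cS$. We apply the assertion~{\it 1} in the case~(b) to $u\in\cE$
and let $\ell\to\infty$. This gives $\|u\|_{2,-s}\leq C\|u\|_{-1}$ on $\cE$.
The embedding corresponding to these two norms is compact, and therefore
$\dim\cE<\infty$.
\end{proof}

\section{Uniform resolvent bound and the effective Hamiltonian}\label{s6}

A charged fragment polarizes its neighbours already at the order $R^{-2}$. We
first remove this effect, which does not lead to ionization. For
$\varphi\in\cE_c$ and $j=2,3$ there is a unique $S_j\varphi\in\cS$, orthogonal
to $\cE$, such that
\[
(H_\infty-E)S_j\varphi=-P^\perp U_j\varphi .
\]
Indeed, it suffices to consider a product $\varphi$ as in the
assumption~{\it ii}. By Lemma~\ref{mult} each term of $U_j$ acts on one factor
$\varphi_m$. Applying to this factor the reduced resolvent of $h_m$ at the
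corresponding discrete eigenvalue, we see that
$U_j\varphi\in\cE+(H_\infty-E)\cS$.

We put $S_j=0$ on $\cE\ominus\cE_c$ and define on $\cE$
\begin{equation}\label{Psi}
\tilde\Psi=J_R(1+R^{-2}S_2+R^{-3}S_3),\qquad
\Psi=\tilde\Psi(\tilde\Psi^*\tilde\Psi)^{-1/2},\qquad
\Psi_R=\Psi|_{\cE_c}.
\end{equation}
Here $\tilde\Psi^*\tilde\Psi=1+O(R^{-4})$. The isometry $\Psi$ commutes with
complex conjugation, and it maps different sectors to functions with disjoint
supports. Hence $\Psi^*H_R\Psi$ commutes with $U_1$. By Lemma~\ref{mult},
\begin{equation}\label{A}
\Psi^*H_R\Psi=E+U_1/R+O(R^{-2}).
\end{equation}
For $\varphi\in\cE_c$ the same lemma gives
\[
(H_R-E-c/R)\tilde\Psi\varphi
=\tilde\Psi P\bigl(R^{-2}U_2+R^{-3}(U_3+D)\bigr)\varphi
+R^{-3}J_RP^\perp D\varphi+O(R^{-4}).
\]
Let $Q=1-\Psi\Psi^*$ and $B=QH_R\Psi$. It follows that
\begin{equation}\label{B}
B=O(R^{-2}),\qquad BP_c=R^{-3}QJ_RP^\perp DP_c+O(R^{-4})
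\end{equation}
in every norm $\|\cdot\|_t$.

\begin{proposition}\label{P3}
Let $f,f'\in\cS$ be orthogonal to $\cE$.
\begin{itemize}
\item[1.] The equation $(H_\infty-E)u=f$ has a unique outgoing solution
$u=\cG f$ orthogonal to $\cE$. It is the weak limit in $L^2_{-s}$ of
$(H_\infty-E-i\varepsilon)^{-1}f$ as $\varepsilon\downarrow0$.
\item[2.] For large $R$ and $z\in\cB_R$ the operator $Q(H_R^\theta-z)Q$ is
invertible in the range of $Q$. Its inverse satisfies
$\|\cG_R(z)u\|_{-s}\leq C\|u\|_s$.
\item[3.] $\langle QJ_Rf',\cG_R(z)QJ_Rf\rangle\to\langle f',\cG f\rangle$ as
$R\to\infty$, uniformly in $z\in\cB_R$.
\end{itemize}
\end{proposition}

\begin{proof}
In the case~(b) of Section~\ref{s5} put $Q=P^\perp$. We claim that in both
cases, for large $\ell$,
\begin{equation}\label{lap}
\|u\|_{-s}\leq C\|QLu\|_s,\qquad u=Qu\in H^2 .
\end{equation}
In the case~(b) we have $Lu=QLu$. In the case~(a), (S3) and~\eqref{B} give
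\begin{equation}\label{QL}
Lu=QLu+\Psi B^*u,\qquad\|\Psi B^*u\|_s\leq CR^{-2}\|u\|_{-s}.
\end{equation}
If~\eqref{lap} fails, there is a sequence with $\ell\to\infty$,
$\|u\|_{-s}=1$ and $\|Lu\|_s\to0$. By Proposition~\ref{P2}.{\it 1} the norms
$\|u\|_{-1}$ stay away from zero. By Proposition~\ref{P2}.{\it 2} a
subsequence has an outgoing limit $u_\infty\neq0$. On compact subsets of
$\cX_\infty^N$ the translated operator $L$ differs from $H_\infty-E$ by a
function tending to zero. Hence $(H_\infty-E)u_\infty=0$, and
$u_\infty\in\cE$ by Proposition~\ref{P2}.{\it 3}. But the condition $u=Qu$
implies in the limit that $u_\infty$ is orthogonal to $\cE$. This
contradiction proves~\eqref{lap}.

The operator $QH_R^\theta Q$ differs from $H_R^\theta$ by a bounded operator
of finite rank. Thus $Q(H^\theta_R-z)Q$ is closed, and by (S3) its adjoint is
its complex conjugate. By~\eqref{lap} both are bounded below on the range of
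$Q$, since the weights are bounded. This proves the assertion~{\it 2}.

Now let $u=(H_\infty-E-i/\ell)^{-1}f$ or $u=\cG_R(z)QJ_Rf$, and note that
$QJ_Rf=J_Rf+O(R^{-2})$. By~\eqref{lap}, \eqref{QL} and
Proposition~\ref{P2}.{\it 2}, every sequence with $\ell\to\infty$ has a
subsequence along which $J_R^*u$ converges weakly in $L^2_{-s}$. The limit is
an outgoing solution of $(H_\infty-E)u_\infty=f$ orthogonal to $\cE$. Such a
solution is unique by Proposition~\ref{P2}.{\it 3}. This proves the
assertions~{\it 1} and~{\it 3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
{\it 1.} This follows from Propositions~\ref{P2}.{\it 3}
and~\ref{P3}.{\it 1}. We have $K=P_cDP^\perp\cG P^\perp DP_c$ and
\begin{equation}\label{Gam}
\langle\varphi,\Gamma\varphi\rangle
=\lim_{\varepsilon\downarrow0}2\varepsilon
\|(H_\infty-E-i\varepsilon)^{-1}P^\perp D\varphi\|^2 .
\end{equation}

{\it 2.} The statements about $\Psi_R$ and $A_R$ follow from~\eqref{Psi},
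\eqref{A} and Lemma~\ref{mult}. If all $q_m=0$, then $S_2=S_3=0$.

By Proposition~\ref{P3}.{\it 2} the operator $H_R^\theta-z$ is Fredholm for
$z\in\cB_R$, and its Schur complement
\[
\cF(z)=\Psi^*H_R\Psi-z-B^*\cG_R(z)B
\]
is a holomorphic matrix function. The eigenvalues of $H_R^\theta$ in $\cB_R$
coincide, with multiplicities, with the zeros of $\det\cF$, and
$\Psi^*(H_R^\theta-z)^{-1}\Psi=\cF(z)^{-1}$; see e.g.~\cite{SZ}.

Split $\cE$ into $\cE_c$ and its orthogonal complement. By~\eqref{A}
and~\eqref{B} the block of $\cF$ on the complement is
$(U_1-c)/R+O(R^{-3/2})$, and so its inverse is $O(R)$. The off-diagonal blocks
are $O(R^{-5})$. Taking the Schur complement once more changes the block on
$\cE_c$ by $O(R^{-9})$. By~\eqref{B} and Proposition~\ref{P3} we arrive at a
holomorphic matrix function on $\cE_c$ of the form
\begin{equation}\label{Fc}
\cF_c(z)=\mathsf H_R-z+\mathsf e(z),\qquad
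\sup_{z\in\cB_R}\|\mathsf e(z)\|=o(R^{-6}).
\end{equation}
The resonances in $\cB_R$ are the zeros of $\det\cF_c$, and
$\Psi_R^*(H_R^\theta-z)^{-1}\Psi_R=\cF_c(z)^{-1}$.

We have $\mathsf H_R-\mathsf H_R^*=O(R^{-6})$. Hence, in an orthonormal basis
in which $\mathsf H_R$ is triangular, its off-diagonal entries are
$O(R^{-6})$. Fix $\epsilon>0$, and consider the discs of radius
$\epsilon R^{-6}$ about the eigenvalues of $\mathsf H_R$. For large $R$ they
lie in $\cB_R$, and outside them
$\|(\mathsf H_R-z)^{-1}\|\leq C_\epsilon R^6$. Therefore
$\mathsf H_R-z+t\,\mathsf e(z)$ is invertible there for all $t\in[0,1]$. By
the argument principle all zeros of $\det\cF_c$ lie in the union of the discs,
and each component of this union contains as many zeros as eigenvalues of
$\mathsf H_R$. Since $\epsilon$ is arbitrary, the assertion~{\it 2} follows.

{\it 3.} This follows from the assertion~{\it 2}, because
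$-2\Im\langle\varphi,\mathsf H_R\varphi\rangle
=R^{-6}\langle\varphi,\Gamma\varphi\rangle$ and
$-2\Im\tr\mathsf H_R=R^{-6}\tr\Gamma$.

{\it 4.} For $z=\lambda+iR^{-6}$ with $\lambda\in\R$ consider the matrices
\[
p(\lambda)=\pi^{-1}\Im\Psi_R^*(H_R-z)^{-1}\Psi_R,
\]
\[
p_0(\lambda)=\pi^{-1}\Im(\mathsf H_R-z)^{-1}
=\pi^{-1}R^{-6}(\mathsf H_R-z)^{-1}(1+\Gamma/2)(\mathsf H_R^*-\bar z)^{-1},
\]
where $\Im X=(X-X^*)/2i$. Both are nonnegative, and their integrals equal the
identity. For $t\geq0$ their integrals against $e^{-it\lambda}$ are
$e^{-t/R^6}\Psi_R^*e^{-itH_R}\Psi_R$ and $e^{-t/R^6}e^{-it\mathsf H_R}$. Thus
it suffices to show that $\int\|p-p_0\|\,d\lambda\to0$.

The formula for $p_0$ shows that
$\int\|(\mathsf H_R-z)^{-1}\|^2d\lambda\leq\pi\nu R^6$. Also
$\|(\mathsf H_R-z)^{-1}\|\leq R^6$. On the interval
$|\lambda-E-c/R|\leq R^{-3/2}$ we have $p=\pi^{-1}\Im\cF_c(z)^{-1}$
by~\eqref{ABC}. There~\eqref{Fc} gives
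$\|p-p_0\|\leq o(R^{-6})\|(\mathsf H_R-z)^{-1}\|^2$. Hence the integral of
$\|p-p_0\|$ over this interval tends to zero. Outside the interval
$\|p_0\|\leq CR^{-6}|\lambda-E-c/R|^{-2}$, and so the integral of $p_0$ over
the complement tends to zero. The same is then true for $p$, because $p\geq0$
and the total integrals are equal.
\end{proof}

\section{Computation of the widths}\label{s7}

For $M=2$ and $|a_1-a_2|=1$ we choose the third axis along $a_1-a_2$. Then
$D=\sum_{j=1}^3t_jd_1^jd_2^j$ with $(t_1,t_2,t_3)=(1,1,-2)$.

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $P_m$ be the projection onto $\ker(h_m-e_m)$. Define measures $\mu_m$ by
\[
\int f\,d\mu_m=\frac1{\tr P_m}\sum_{j=1}^3
\tr\bigl(P_md_m^j\,f(h_m-e_m)\,d_m^jP_m\bigr).
\]
The radiative rate and the photoionization cross section in the dipole
approximation are, by definition,
\begin{equation}\label{gs}
\gamma_1(\omega)=\frac{4\omega^3}{3c_0^3}\,\mu_1(\{-\omega\}),\qquad
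\sigma_2(\omega)=\frac{4\pi^2\omega}{3c_0}\,\mu_2'(\omega),
\end{equation}
where
\[
\mu_2'(\omega)=\lim_{\varepsilon\downarrow0}\frac1\pi\int_{\lambda\neq\omega}
\frac{\varepsilon\,d\mu_2(\lambda)}{(\lambda-\omega)^2+\varepsilon^2}.
\]
By rotation invariance the tensor $\tr(P_md_m^jf(h_m-e_m)d_m^lP_m)$ is
proportional to $\delta_{jl}$. Since $\sum t_j^2=6$, the formula~\eqref{Gam}
gives
\[
\frac{\tr\Gamma}\nu=\frac43\lim_{\varepsilon\downarrow0}
\iint_{\lambda_1+\lambda_2\neq0}
\frac{\varepsilon\,d\mu_1(\lambda_1)\,d\mu_2(\lambda_2)}
{(\lambda_1+\lambda_2)^2+\varepsilon^2}.
\]
The measure $\mu_2$ is supported in $[0,\infty)$, and $e_1,e_2$ are discrete
eigenvalues. Hence only the finitely many atoms $\lambda_1=-\omega<0$ of
$\mu_1$ contribute to the limit. Each contribution has a limit of its own. To
see this, apply Proposition~\ref{P3}.{\it 1} to the component of
$P^\perp D\varphi$ in which the first atom has the energy $e_1-\omega$. Thus
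\[
\frac{\tr\Gamma}\nu=\frac{4\pi}3\sum_\omega\mu_1(\{-\omega\})\mu_2'(\omega)
=\frac{3c_0^4}{4\pi}\sum_\omega\frac{\gamma_1(\omega)\sigma_2(\omega)}{\omega^4},
\]
and it remains to use Theorem~\ref{T}.{\it 3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The spectrum of $H^1_\infty$ consists of $[0,\infty)$ and the points
$-1/(2n^2)$, so the assumption~{\it i} holds. In the sectors where both
electrons belong to one proton, $U_1=-1$. Hence $\cE_0$ is the tensor square
of the second shell of hydrogen, the assumption~{\it ii} holds, and $\nu=64$.
The operators $\Gamma$ and $P_cDP_c$ do not act on the spin, which contributes
the multiplicity four. Let $\mathsf s$ and $\mathsf p_1,\mathsf p_2,\mathsf p_3$
be the real $2s$ and $2p$ orbitals. We find the kernel of $\Gamma$ on the
vectors
\[
\varphi=\alpha_0\,\mathsf s\otimes\mathsf s
+\sum_j(\alpha_j\,\mathsf p_j\otimes\mathsf s
+\alpha'_j\,\mathsf s\otimes\mathsf p_j)
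+\sum_{j,l}\beta_{jl}\,\mathsf p_j\otimes\mathsf p_l .
\]
The limit~\eqref{Gam} is a sum of two nonnegative terms. In each of them one
atom is in the ground state and the other electron has the energy $1/4$. Since
the $1s$--$2p$ dipole matrix element is not zero, the first term is a positive
multiple of the spectral density of hydrogen at $1/4$ for the function
\begin{equation}\label{src}
\sum_jt_jy_j\Bigl(\alpha_j\mathsf s+\sum_l\beta_{jl}\mathsf p_l\Bigr).
\end{equation}

Let $Y_l(r)$ be the regular solution of
$-Y''+l(l+1)r^{-2}Y-2r^{-1}Y=\frac12Y$, and put
$\mathcal L_l(\lambda)=\int_0^\infty e^{-\lambda r}r^lY_l\,dr$. The Laplace
transform of the equation for $r^lY_l$ is
\[
(\lambda^2+\tfrac12)\mathcal L_l'=(2-2(l+1)\lambda)\mathcal L_l .
\]
In particular $\mathcal L_l\neq0$ for $\lambda>0$. The reduced radial
functions of $\mathsf s$ and $\mathsf p_j$ are proportional to
$r(1-r/2)e^{-r/2}$ and $r^2e^{-r/2}$. Hence the radial integrals
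of~\eqref{src} against $Y_0$, $Y_1$, $Y_2$ are proportional to the values at
$\lambda=1/2$ of
\[
-\mathcal L_0'''=\tfrac{64}9\mathcal L_0,\qquad
-\mathcal L_1'-\tfrac12\mathcal L_1''=\tfrac83\mathcal L_1,\qquad
-\mathcal L_2'=\tfrac43\mathcal L_2 .
\]
None of them is zero. Therefore the spectral density vanishes if and only if
the function~\eqref{src} does, that is, $\alpha_j=0$ and
$t_j\beta_{jl}+t_l\beta_{lj}=0$ for $j,l=1,2,3$. In the same way the second
term vanishes if and only if $\alpha'_j=0$ and
$t_l\beta_{jl}+t_j\beta_{lj}=0$. Consequently $\ker\Gamma$ is spanned by
\[
\mathsf s\otimes\mathsf s\quad\text{and}\quad
\varphi_-=\mathsf p_1\otimes\mathsf p_2-\mathsf p_2\otimes\mathsf p_1,
\]
with arbitrary spin factors.

The matrix $\mathsf H_R$ commutes with the orbital rotations about the axis
and with the reflections in planes containing it. The vectors $\varphi_-$ with
arbitrary spin factors are exactly those that are invariant under the
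rotations and odd under the reflections. They form a four-dimensional subspace
that reduces $\mathsf H_R$. By Theorem~\ref{T}.{\it 3} the corresponding
widths are $o(R^{-6})$.

The other sixty eigenvalues of $\mathsf H_R$ have unit eigenvectors orthogonal
to this subspace. Since $R^3(\mathsf H_R-E)\to P_cDP_c$, every limit point of
such eigenvectors is an eigenvector of $P_cDP_c$. If it were in $\ker\Gamma$,
it would be $\mathsf s\otimes\mathsf s$ times a spin factor. But this vector
is not an eigenvector, because
\[
\langle\mathsf s\otimes\mathsf s,D\,\mathsf s\otimes\mathsf s\rangle=0,\qquad
\langle\mathsf p_3\otimes\mathsf p_3,D\,\mathsf s\otimes\mathsf s\rangle
=-2\langle\mathsf p_3,y_3\mathsf s\rangle^2\neq0 .
\]
Hence $\langle\varphi_j,\Gamma\varphi_j\rangle$ is bounded away from zero for
these sixty eigenvalues, and Theorem~\ref{T}.{\it 3} completes the proof.
\end{proof}

\end{document}
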